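# A direct proof of H-compactness for operators in fractional divergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caponi, Carbotti and Maione proved that uniformly elliptic matrix fields, fixed outside a bounded open set, form a compact class for the H-convergence of the operators $-\operatorname{div}^s(A\nabla^s\,\cdot\,)$. Their proof and the later ones deduce this from the Murat–Tartar compactness theorem. We give a short proof that assumes no result from homogenisation theory. The effective coefficient is first defined as an operator on $L^2$. One commutator identity then shows that it is multiplication by a matrix field. The proof needs no condition outside the domain or on its boundary, and it contains the Murat–Tartar theorem as the case $s=1$.

## 1. Introduction

### 1.1. The theorem

Let $n\ge1$, $0<s\le1$ and $0<\lambda\le\Lambda$, and let $\Omega\subset\mathbb R^n$ be bounded and open. Put $\mathcal H=L^2(\mathbb R^n;\mathbb R^n)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the $L^2$ inner product and norm on $\mathbb R^n$. We identify bounded functions and matrix fields with multiplication operators.

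Set $\nabla^1=\nabla$. For $s<1$ and $u\in C_c^\infty(\mathbb R^n)$, the Riesz fractional gradient is

$$
\nabla^su(x)=c_{n,s}\int_{\mathbb R^n}\frac{(u(x)-u(y))(x-y)}{|x-y|^{n+s+1}}\,dy,
\qquad c_{n,s}=\frac{2^s\,\Gamma(\frac{n+s+1}2)}{\pi^{n/2}\,\Gamma(\frac{1-s}2)} .
$$

Equivalently, $\nabla^s$ is the Fourier multiplier with symbol $m_s(\xi)=i\xi|\xi|^{s-1}$ [SS, Theorem 1.4]. We use the unitary Fourier transform. The space $H^s(\mathbb R^n)$ has the norm $(\|u\|^2+\|\nabla^su\|^2)^{1/2}$. The closure of $C_c^\infty(\Omega)$ in it is $H^s_0(\Omega)$, with dual $H^{-s}(\Omega)$.

Let $\mathcal M$ be the set of measurable $A:\mathbb R^n\to\mathbb R^{n\times n}$ such that, for a.e. $x$ and all $\xi\in\mathbb R^n$,

$$
A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad A(x)\xi\cdot\xi\ge\Lambda^{-1}|A(x)\xi|^2. \tag{1}
$$

In particular $|A(x)\xi|\le\Lambda|\xi|$. For $A_0\in\mathcal M$, let $\mathcal M(A_0)$ be the set of $A\in\mathcal M$ with $A=A_0$ a.e. outside $\Omega$.

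For $A\in\mathcal M$ and $f\in H^{-s}(\Omega)$, the Dirichlet problem for $-\operatorname{div}^s(A\nabla^su)=f$ reads

$$
u\in H^s_0(\Omega),\qquad \langle A\nabla^su,\nabla^sv\rangle=f(v)\quad\text{for all }v\in H_0^s(\Omega). \tag{2}
$$

It has a unique solution, by Lax–Milgram and Lemma 2 below. A sequence $(A_h)\subset\mathcal M$ **$H^s$-converges** to $A\in\mathcal M$ if, for every $f$, the corresponding solutions satisfy

$$
u_h\rightharpoonup u\ \text{ in }H^s_0(\Omega),\qquad A_h\nabla^su_h\rightharpoonup A\nabla^su\ \text{ in }\mathcal H .
$$

For $s=1$ this is classical H-convergence of the restrictions to $\Omega$.

**Theorem 1.** *Every sequence $(A_h)\subset\mathcal M$ has a subsequence that $H^s$-converges to some $A\in\mathcal M$ with the following properties.*

*(a) If all $A_h$ belong to $\mathcal M(A_0)$, then so does $A$.*

*(b) If all $A_h$ are symmetric, then so is $A$.*

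### 1.2. Previous results

The case $s=1$ is the theorem of Murat and Tartar [MT], [T2, Theorem 6.5].

For $s<1$, $n\ge2$ and sequences in $\mathcal M(A_0)$, Theorem 1 is due to Caponi, Carbotti and Maione. It is their main theorem [CCM, Theorem 3.1], together with its symmetric version [CCM, Theorem 3.4]. Their proof takes the limit matrix from the Murat–Tartar theorem and obtains oscillating test functions from the H-convergence of the transposes. It moves between fractional and classical gradients with the Riesz potential and the fractional Laplacian, using the Hardy–Littlewood–Sobolev inequality and an interpolation inequality. It then computes the limit of a mixed local–nonlocal product in two ways.

Buchinger, Burazin, Crnjac, Erceg, Jolić and Waurick [BB+] added the case $n=1$. When $|\partial\Omega|=0$, they also showed that $H^s$-convergence in $\mathcal M$, for $s<1$, is equivalent to classical H-convergence in $\Omega$ together with weak-$*$ convergence outside $\overline\Omega$. This gives compactness of all of $\mathcal M$ for such $\Omega$. Brusca, Caponi, Carbotti, Maione and Paronetto [BC+] treated monotone operators that are fixed outside $\Omega$. Both papers obtain compactness by transferring it from the local theory.

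### 1.3. What is new

The contribution is the proof in Section 2. The earlier proofs consist of the local compactness theorem plus a transfer argument, and ours needs neither. It uses no transposed problem, oscillating test functions, Riesz potentials or localised div–curl lemma. Beyond the definition of $\nabla^s$, it assumes only textbook real analysis and Hilbert space theory. The three elementary facts about $\nabla^s$ that it needs are proved in Lemma 2.

The statement is also slightly more general than the previous ones: all of $\mathcal M$ is compact even when $|\partial\Omega|>0$.

The idea is to solve the equation for arbitrary fields in $\mathcal H$, and not only for fractional gradients. One can then multiply solutions by cut-off functions, and the resulting error is a compact commutator. This is identity (9).

Several ingredients have a history. Step 1 below is the abstract part of the Murat–Tartar argument, in a form equivalent to Waurick's compactness theorem for operator coefficients [W]. By itself it yields only an operator as the limit. For local first-order operators, the relation between that notion of convergence and H-convergence is established in [BPW]. Compact commutators are familiar in homogenisation from Tartar's first commutation lemma [T1, Lemma 1.7]. Estimate (4) is the known fractional Leibniz estimate, see [KS, Lemma 2.11], and the argument of Step 3 is standard. What is new, to my knowledge, is the use of (9) to show directly that the limit operator is local.

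Section 3 is not needed for Theorem 1. It identifies the limit with the classical one and recovers the other theorems of [CCM].

## 2. Proof of Theorem 1

Let $V=\{\nabla^su:u\in H^s_0(\Omega)\}\subset\mathcal H$.

**Lemma 2.** *The space $V$ is closed, and $\nabla^s:H^s_0(\Omega)\to V$ is an isomorphism. If $P$ is the orthogonal projection onto $V$, then $P\varphi-\varphi P$ is compact for every $\varphi\in C_c^\infty(\mathbb R^n)$.*

*Proof.* For $u\in H^s_0(\Omega)$ and $R>0$ we have $|\hat u|\le|\Omega|^{1/2}\|u\|$ and

$$
\|u\|^2\le\int_{|\xi|\le R}|\hat u|^2\,d\xi+R^{-2s}\|\nabla^su\|^2 .
$$

Taking $R$ small gives $\|u\|\le C\|\nabla^su\|$, which proves the first assertion. If $u_h\rightharpoonup0$ in $H_0^s(\Omega)$, then $\hat u_h\to0$ pointwise and boundedly. Letting $h\to\infty$ and then $R\to\infty$ gives

$$
u_h\rightharpoonup0\text{ in }H^s_0(\Omega)\quad\Longrightarrow\quad\|u_h\|\to0. \tag{3}
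$$

For $s<1$ and $u\in C_c^\infty(\mathbb R^n)$, the definition of $\nabla^s$ gives

$$
|\nabla^s(\varphi u)-\varphi\nabla^su|(x)\le c_{n,s}\int\frac{|\varphi(x)-\varphi(y)|}{|x-y|^{n+s}}\,|u(y)|\,dy\le C_\varphi\,(\kappa*|u|)(x),
$$

where $\kappa(z)=\min(1,|z|)\,|z|^{-n-s}$ is integrable. By Young's inequality,

$$
\|\nabla^s(\varphi u)-\varphi\nabla^su\|\le C_\varphi\|u\| . \tag{4}
$$

For $s=1$ this follows from the product rule. By density, (4) holds on $H^s(\mathbb R^n)$, and multiplication by $\varphi$ preserves $H^s_0(\Omega)$.

Put $Q=I-P$. For $u\in H^s_0(\Omega)$ we have $Q\nabla^s(\varphi u)=0$, so $\|Q\varphi\nabla^su\|\le C_\varphi\|u\|$. By (3), the operator $K=Q\varphi P$ is compact. Hence so is $P\varphi-\varphi P=K^*-K$. ∎

We keep the notation $Q=I-P$, and use the Lax–Milgram lemma in the following form.

**Lemma 3.** *Let $T$ be a bounded operator on $\mathcal H$ with $QT=Q$. Suppose that $\langle Tv,v\rangle\ge c\|v\|^2$ for all $v\in V$, where $c>0$. Then $T$ is invertible and $\|T^{-1}\|\le1+(1+\|T\|)/c$.*

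*Proof.* Since $QT=Q$, the operator $T$ maps $V$ into $V$, and $g-Tg\in V$ for every $g$. The equation $Te=g$ is equivalent to $e=g+v$ with $v\in V$ and $Tv=g-Tg$. Apply Lax–Milgram on $V$. ∎

### Step 1. The limit operator

By Lemma 3, the operators

$$
T_h=PA_h+Q=I+P(A_h-I)
$$

have uniformly bounded inverses. As $\mathcal H$ is separable, a diagonal argument gives a subsequence and bounded linear operators $E,S$ such that, for every $g\in\mathcal H$,

$$
e_h:=T_h^{-1}g\rightharpoonup Eg,\qquad A_he_h\rightharpoonup Sg . \tag{5}
$$

The equation $T_he_h=g$ means that $PA_he_h=Pg$ and $Qe_h=Qg$. Therefore

$$
PS=P,\qquad QE=Q. \tag{6}
$$

Let also $e_h'=T_h^{-1}g'$. Splitting the inner product along $V\oplus V^\perp$, we get

$$
\langle A_he_h,e_h'\rangle=\langle Pg,e_h'\rangle+\langle A_he_h,Qg'\rangle
\ \longrightarrow\ \langle Pg,Eg'\rangle+\langle Sg,Qg'\rangle=\langle Sg,Eg'\rangle. \tag{7}
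$$

Take $g'=g$. By (1) and the weak lower semicontinuity of the norm,

$$
\langle Sg,Eg\rangle\ge\lambda\|Eg\|^2,\qquad \langle Sg,Eg\rangle\ge\Lambda^{-1}\|Sg\|^2. \tag{8}
$$

If $g\in V$, then $Eg\in V$ and $PSg=g$ by (6), so

$$
\langle g,Eg\rangle=\langle Sg,Eg\rangle\ge\Lambda^{-1}\|Sg\|^2\ge\Lambda^{-1}\|g\|^2 .
$$

Thus $E$ is invertible by Lemma 3. Define $L=SE^{-1}$.

### Step 2. $L$ commutes with cut-off functions

Let $\varphi\in C_c^\infty(\mathbb R^n)$, $g\in\mathcal H$ and $e_h=T_h^{-1}g$. Since $A_h$ commutes with $\varphi$,

$$
T_h(\varphi e_h)=\varphi g+(P\varphi-\varphi P)(A_he_h-e_h). \tag{9}
$$

By (5) and Lemma 2, the right-hand side converges **strongly** to some $\tilde g$. The inverses $T_h^{-1}$ are uniformly bounded, so $\|\varphi e_h-T_h^{-1}\tilde g\|\to0$. Taking the weak limits of $\varphi e_h$ and of $\varphi A_he_h=A_h(\varphi e_h)$ now gives

$$
\varphi Eg=E\tilde g,\qquad \varphi Sg=S\tilde g .
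$$

Hence $L(\varphi Eg)=\varphi L(Eg)$. Since $E$ is onto, $L\varphi=\varphi L$.

### Step 3. $L$ is a matrix field in $\mathcal M$

Let $\rho(x)=e^{-|x|^2}$. Define a matrix field $A\in L^2_{\rm loc}$ by $A\xi=\rho^{-1}L(\rho\xi)$ for constant vectors $\xi\in\mathbb R^n$. For $\psi\in C_c^\infty(\mathbb R^n)$, Step 2 with $\varphi=\psi/\rho$ gives $L(\psi\xi)=\psi A\xi$. So (8), with $g=E^{-1}(\psi\xi)$, reads

$$
\int\psi^2\,\big(A\xi\cdot\xi-\lambda|\xi|^2\big)\,dx\ge0,\qquad
\int\psi^2\,\big(A\xi\cdot\xi-\Lambda^{-1}|A\xi|^2\big)\,dx\ge0 .
$$

As $\psi$ is arbitrary, (1) holds a.e. for all $\xi\in\mathbb Q^n$, and then for all $\xi$ by continuity. Thus $A\in\mathcal M$. The fields $\psi\xi$ span a dense subspace of $\mathcal H$, so $L=A$. In other words, $S=AE$.

### Step 4. Conclusion

Let $f\in H^{-s}(\Omega)$. By Lemma 2 and the Riesz representation theorem, $f=\langle g,\nabla^s\,\cdot\,\rangle$ for some $g\in V$. Problem (2) for $A_h$ says that $PA_h\nabla^su_h=g$, that is, $\nabla^su_h=T_h^{-1}g$. Since $Eg\in V$, we can write $Eg=\nabla^su$ with $u\in H^s_0(\Omega)$. By (5) and Lemma 2,

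$$
u_h\rightharpoonup u\ \text{ in }H^s_0(\Omega),\qquad A_h\nabla^su_h\rightharpoonup Sg=A\nabla^su\ \text{ in }\mathcal H .
$$

Moreover $PA\nabla^su=PSg=g$, so $u$ solves (2) for $A$. This proves $H^s$-convergence.

If $A_h=A_0$ outside $\Omega$, then (5) gives $AEg=A_0Eg$ outside $\Omega$ for all $g$. If the $A_h$ are symmetric, then (7) gives $\langle AEg,Eg'\rangle=\langle AEg',Eg\rangle$ for all $g,g'$. Since $E$ is onto, (a) and (b) follow. ∎

## 3. Complements

The proof in [CCM] also shows that the limit coincides in $\Omega$ with the classical H-limit. We recover this from identity (9), together with uniqueness of the limit and the results on Γ-convergence.

For symmetric $A\in\mathcal M$, define $F_A$ on $L^2(\mathbb R^n)$ by $F_A(u)=\frac12\langle A\nabla^su,\nabla^su\rangle$ if $u\in H^s_0(\Omega)$, and $F_A(u)=+\infty$ otherwise.

**Proposition 4.** *Let $A_h,A\in\mathcal M(A_0)$.*

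*(i) The sequence $(A_h)$ has at most one $H^s$-limit in $\mathcal M(A_0)$.*

*(ii) Whether $(A_h)$ $H^s$-converges to $A$ does not depend on $s\in(0,1]$. In particular, $H^s$-convergence is equivalent to classical H-convergence in $\Omega$.*

*(iii) If $A_h$ and $A$ are symmetric, then $(A_h)$ $H^s$-converges to $A$ if and only if $F_{A_h}$ Γ-converges to $F_A$ in $L^2(\mathbb R^n)$.*

Part (i) is [CCM, Lemma 3.3]. Part (ii) is implicit in [CCM] and explicit in [BB+]. Part (iii) is [CCM, Theorem 5.1], and with Theorem 1 it gives the Γ-compactness result [CCM, Theorem 4.1].

*Proof of (i).* Let $A,B\in\mathcal M(A_0)$ be two limits and put $D=A-B$. Given $u\in H^s_0(\Omega)$, apply the definition with $f=\langle A\nabla^su,\nabla^s\,\cdot\,\rangle$. Then $u_h\rightharpoonup u$, and the fluxes converge weakly to both $A\nabla^su$ and $B\nabla^su$. So $D\nabla^su=0$, and by linearity this also holds for complex-valued $u$.

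We test with the usual plane waves. For $\varphi\in C_c^\infty(\Omega)$ and $|\theta|=1$, put $z_k=k^{-s}e^{ik\theta\cdot x}\varphi$. The Fourier transform of $e^{-ik\theta\cdot x}\nabla^sz_k$ is $m_s(\theta+\xi/k)\hat\varphi(\xi)$. By dominated convergence,

$$
e^{-ik\theta\cdot x}\,\nabla^sz_k\to i\varphi\theta\quad\text{in }L^2\text{ as }k\to\infty. \tag{10}
$$

Hence $\varphi D\theta=0$ for all $\varphi$ and $\theta$, so $D=0$ a.e. in $\Omega$.

*Proof of (ii).* Let $s,t\in(0,1]$ and $\varphi\in C_c^\infty(\Omega)$. We label the objects of Section 2 by the order of the gradient.

We first show that $Q_t\varphi P_s$ is compact. Let $u_h\rightharpoonup0$ in $H^s_0(\Omega)$, and define $w_h\in H^t(\mathbb R^n)$ by $\hat w_h=\mathbf 1_{\{|\xi|>1\}}|\xi|^{s-t}\hat u_h$. For $R\ge1$, Plancherel's theorem gives

$$
\|\nabla^su_h-\nabla^tw_h\|\le\|u_h\|,\qquad \|w_h\|^2\le R^2\|u_h\|^2+R^{-2t}\|\nabla^su_h\|^2 .
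$$

By (3), $\|u_h\|\to0$, and therefore $\|w_h\|\to0$. Since $\varphi w_h\in H^t_0(\Omega)$, estimate (4) yields

$$
\|Q_t\varphi\nabla^su_h\|\le\|\varphi\nabla^su_h-\nabla^t(\varphi w_h)\|\le C_\varphi(\|u_h\|+\|w_h\|)\to0 .
$$

So $Q_t\varphi P_s$ is compact. The same holds with $s$ and $t$ exchanged, so $P_t\varphi-\varphi P_s=(Q_s\varphi P_t)^*-Q_t\varphi P_s$ is compact.

Every subsequence has a further subsequence along which (5) holds for both orders. Let $A^s,A^t\in\mathcal M(A_0)$ be the resulting limits. For $e_h=(T^s_h)^{-1}g$, identity (9) becomes

$$
T_h^t(\varphi e_h)=\varphi g+(P_t\varphi-\varphi P_s)(A_he_h-e_h).
$$

The right-hand side converges strongly to some $\tilde g$. As in Step 2, $\varphi E^sg=E^t\tilde g$ and $\varphi S^sg=S^t\tilde g$. Thus $A^t\varphi=\varphi A^s$ for all $\varphi\in C_c^\infty(\Omega)$, and so $A^t=A^s$.

If $(A_h)$ $H^s$-converges to $A$, then $A^t=A^s=A$ by (i). Since the first subsequence was arbitrary, the whole sequence $H^t$-converges to $A$.

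*Proof of (iii).* The forward implication is the standard argument. Assume $H^s$-convergence. Given $u\in H^s_0(\Omega)$, let $u_h$ solve (2) for $A_h$ with $f=\langle A\nabla^su,\nabla^s\,\cdot\,\rangle$. Then $u_h\to u$ in $L^2$ by (3), and

$$
F_{A_h}(u_h)=\tfrac12f(u_h)\to\tfrac12f(u)=F_A(u).
$$

This proves the limsup inequality. For the liminf inequality, let $v_h\to u$ in $L^2$. Passing to a subsequence, we may assume that $F_{A_h}(v_h)$ is bounded. Then $u\in H^s_0(\Omega)$ and $v_h\rightharpoonup u$ in $H^s_0(\Omega)$. With $f$ and $u_h$ as above, $u_h$ minimises $F_{A_h}-f$, so

$$
F_{A_h}(v_h)\ge F_{A_h}(u_h)+f(v_h-u_h)\to F_A(u).
$$

Conversely, assume Γ-convergence. By Theorem 1, every subsequence has a further subsequence that $H^s$-converges to a symmetric $B\in\mathcal M(A_0)$. By the forward implication, $F_B=F_A$. Hence the symmetric field $D=A-B$ satisfies $\int D\nabla^sz_k\cdot\overline{\nabla^sz_k}\,dx=0$. By (10), $\int\varphi^2D\theta\cdot\theta\,dx=0$ for all $\varphi\in C_c^\infty(\Omega)$ and all unit vectors $\theta$. So $B=A$, and the whole sequence $H^s$-converges to $A$. ∎
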